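\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\renewcommand{\gg}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\power}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{How to iterate Y-proper forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{03E40, 03E57}
\keywords{proper forcing, side conditions, forcing axiom}

\begin{abstract}
We give a short proof of the theorem of Chodounsk\'y and Zapletal that, given a supercompact cardinal, the forcing axiom for $\Phi$-proper posets holds in a $\Phi$-proper extension; YPFA is the main special case. Side conditions of two types are replaced by an iteration of complete Boolean algebras which uses finite chains of countable sets at limits of countable cofinality, and direct limits at all other limits.
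\end{abstract}

\maketitle

\section{Introduction}

Chodounsk\'y and Zapletal \cite{cz} isolated the following strengthening of properness.

\begin{definition}
A poset $P$ is \emph{Y-proper} if, whenever $M\prec H_\theta$ is countable, $P\in M$ and $p\in P\cap M$, some master condition $q\leq p$ for $M$ has this additional property: for each $r\leq q$, the elements of $RO(P)\cap M$ above $r$ all lie in a single filter which belongs to $M$.
\end{definition}

\noindent The associated forcing axiom YPFA implies the P-ideal dichotomy and $\mathfrak{c}=\aleph_2$, but not OCA \cite{cz}. Replacing filters by the sets with a given \emph{regularity property} $\Phi$ leads to $\Phi$-properness and to the axiom $\Phi$-PFA. Strong properness is another instance. The definitions, and the conventions which go with them, are in Section~\ref{regularitysection}. Our purpose is to give a simpler proof of the main consistency result about these notions.

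\begin{theorem}[{\cite[Theorem 6.6]{cz}}]
\label{maintheorem}
Let $\Phi$ be a $G$-regularity property. If there is a supercompact cardinal, then some $\Phi$-proper poset forces $\Phi$-PFA.
\end{theorem}

The difficulty is that countable support iterations need not preserve $\Phi$-properness. The proof in \cite{cz}, the only one known to us, turns to the forcing of Neeman \cite{neeman}. There, a condition consists of a chain of countable and transitive models, closed under intersections, and a working part with finitely many coordinates. The ordering is defined by recursion, and the central step is an amalgamation with separate case analyses for the models and for the working part.

We change only the limit stage of the usual iteration. A condition at a limit ordinal $\gg$ is \emph{one} element of an earlier algebra, together with a finite chain of countable sets which are cofinal in $\gg$ and for which this element is a $\Phi$-master condition. The ordering is coordinatewise. There are no transitive models and no closure under intersections, and amalgamation amounts to a meet and a union. If $\gg$ has uncountable cofinality, then the chain must be empty and we get the direct limit. Such iterations preserve $\Phi$-properness whatever their length (Theorem~\ref{iterationtheorem}), so Baumgartner's argument for PFA yields Theorem~\ref{maintheorem}. No result of \cite{cz} or \cite{neeman} is used.

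Many ingredients come from earlier work. Chains of models as side conditions are due to Todorcevic \cite{todorcevic}. Their use in iterations, as promises that the working part will be generic, comes from Asper\'o and Mota \cite{asperomota} and Neeman \cite{neeman}; see \cite{guzman, miyamoto} for other treatments of Neeman's iteration. The closest construction we know is Veli\v ckovi\'c's iteration of semiproper forcing with virtual models \cite{velickovic, kasum}. It too is a chain of complete suborders, uses only countable models, and lets a model act at a limit stage only if it is cofinal there. Its models are projected to the earlier stages, whereas here a chain belongs to one stage only. Our induction hypothesis is modeled on Shelah's proof of the preservation of properness \cite{shelah}. The proof of Theorem~\ref{twosteptheorem} follows the two-step argument of \cite{cz}, and Theorem~\ref{reductiontheorem} is an abstract form of the projection argument in that paper.

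Our notation is that of \cite{jech}, and stronger conditions are smaller. The letter $\theta$ stands for a sufficiently large regular cardinal. Conditions of a poset $P$ are identified with their values in the completion $RO(P)$. Two elements of a Boolean algebra are \emph{compatible} if their meet is nonzero, and $B\restriction p$ is the algebra of elements of $B$ below $p$. If $A$ is a complete subalgebra of $B$, the \emph{projection} $\pi(x)$ of $x\in B$ is the least element of $A$ above $x$. An element of $A$ is compatible with $x$ if and only if it is compatible with $\pi(x)$.

\section{Regularity properties}
\label{regularitysection}

We start with the definitions of \cite[Section 5]{cz}. If $\dot Q$ is an $A$-name for a complete Boolean algebra, then the nonzero elements of the algebra $A*\dot Q$ are represented by pairs $\langle a,\dot q\rangle$ with $0\neq a\Vdash\dot q\neq 0$, and $a\in A$ is identified with $\langle a,1\rangle$.

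\begin{definition}
Let $G$ be a nonempty set with a binary operation $*$. A property $\Phi(g,F,B)$ of elements $g\in G$ and subsets $F$ of complete Boolean algebras $B$ is a \emph{$G$-regularity property} if ZFC proves the following.
\begin{enumerate}
\item (nontriviality) $\Phi(g,\{1\},B)$ always holds.
\item (closure up) $\Phi(g,F,B)$ passes from $F$ to its upward closure.
\item (restriction) For $p\in B$, $\Phi(g,F,B)$ implies $\Phi(g,F\cap(B\restriction p),B\restriction p)$, and $\Phi(g,F,B\restriction p)$ implies $\Phi(g,F,B)$.
\item (subalgebras) For a complete subalgebra $A\subset B$, $\Phi(g,F,B)$ implies $\Phi(g,F\cap A,A)$, and $\Phi(g,F,A)$ implies $\Phi(g,F,B)$.
\item (iteration) If $\Phi(g_0,F_0,A)$ and $1\Vdash_A\Phi(\check g_1,\dot F_1,\dot Q)$, then $\Phi(g_0*g_1,F_0*\dot F_1,A*\dot Q)$, where
$F_0*\dot F_1=\{\langle a,\dot q\rangle\colon a\land\|\dot q\in\dot F_1\|\in F_0\}$.
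\end{enumerate}
A set $F\subset B$ is a \emph{$\Phi$-set} if $\Phi(g,F,B)$ holds for some $g\in G$.
\end{definition}

Some conventions are tacit in \cite{cz}, and we adopt them explicitly. The property $\Phi$ is invariant under isomorphisms. The parameter $G$ is a fixed set, of rank below the supercompact cardinal of Theorem~\ref{maintheorem}. Finally, $\Phi$ is local, that is, $\Delta_2$. Hence, in $V$ and in its generic extensions, the $\Phi$-sets of a given algebra are computed correctly by $H_\theta$ and by any inner model containing $H_\theta$. The proof in \cite{cz} needs such conventions in order to reflect $\Phi$ to elementary submodels and to an ultrapower, and all the examples considered there satisfy them.

Fix $G$ and $\Phi$. From now on, $M$ denotes a countable elementary submodel of $H_\theta$ containing $G$. It will be useful to define master conditions for arbitrary countable sets as well.

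\begin{definition}
Let $B$ be a complete Boolean algebra and $N$ a countable set. A nonzero $q\in B$ is a \emph{$\Phi$-master condition} for $N$ if every nonzero $y\leq q$ satisfies
\begin{enumerate}
\item[(M1)] if $X\in N$ is a subset of $B$ with $\sum X=1$, then $y$ is compatible with an element of $X\cap N$;
\item[(M2)] some $\Phi$-set $F\in N$ includes $\{x\in B\cap N\colon x\geq y\}$.
\end{enumerate}
Write $m(B,N)$ for the sum of all $\Phi$-master conditions for $N$. A poset $P$ is \emph{$\Phi$-proper} if for every $M$ containing $P$, every $p\in P\cap M$ is compatible with $m(RO(P),M)$. The axiom \emph{$\Phi$-PFA} says that any $\aleph_1$ open dense subsets of a $\Phi$-proper poset are met by a filter.
\end{definition}

\noindent For $N=M$, the clause (M1) expresses that $q$ is a master condition in the usual sense, and the element $g$ which goes with $F$ in (M2) can be found in $M$ by elementarity. So this is the notion of \cite{cz}. Y-properness is the case in which the $\Phi$-sets are the centered sets.

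Both (M1) and (M2) pass from $y$ to any larger element. Therefore the $\Phi$-master conditions for $N$ are exactly the nonzero elements below $m(B,N)$. Note also that $m(B,N)$ depends only on the trace of $N$ on $B\cup\power(B)$. As in the case of properness, it follows that
\begin{quote}
$(\star)$\quad $B$ is $\Phi$-proper if and only if, for club many countable $N\subset B\cup\power(B)$, every nonzero element of $B\cap N$ is compatible with $m(B,N)$.
\end{quote}
Indeed, the traces of the models $M$ include a club; and if there is a club as in $(\star)$, then every $M$ containing $B$ contains one, and the trace of $M$ belongs to it.

The clauses of regularity do their work in the next two theorems.

\begin{theorem}
\label{twosteptheorem}
Suppose that $A*\dot Q$ is a two-step iteration with $A,\dot Q\in M$, and let $\dot K$ name the generic filter on $A$. If $c\in A$ is $\Phi$-master for $M$ and forces that $\dot q\in\dot Q$ is $\Phi$-master for $M[\dot K]$, then $\langle c,\dot q\rangle$ is $\Phi$-master for $M$.
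\end{theorem}

\begin{proof}
If a generic filter $K*L$ contains $\langle c,\dot q\rangle$, then $M[K][L]\cap V=M[K]\cap V=M$. Thus $\langle c,\dot q\rangle$ is a master condition, and it remains to check (M2) for a given $\langle y_0,\dot y_1\rangle\leq\langle c,\dot q\rangle$.

Strengthening $y_0$, we find $g_1\in G\cap M$ and a name $\dot F_1\in M$ such that $y_0$ forces that $\Phi(\check g_1,\dot F_1,\dot Q)$ holds and that $\dot F_1$ contains all elements of $\dot Q\cap M[\dot K]$ above $\dot y_1$. Inside $M$, redefine $\dot F_1$ to be $\{1\}$ wherever $\Phi(\check g_1,\dot F_1,\dot Q)$ fails. By nontriviality, this statement is now forced by $1$. Let $F_0\in M$ witness (M2) for $y_0$. By the iteration clause, $F_0*\dot F_1\in M$ is a $\Phi$-set. If $\langle x_0,\dot x_1\rangle\in M$ is above $\langle y_0,\dot y_1\rangle$, then $x_0\land\|\dot x_1\in\dot F_1\|$ is an element of $M$ above $y_0$, and so it is in $F_0$. Hence $\langle x_0,\dot x_1\rangle\in F_0*\dot F_1$.
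\end{proof}

\begin{theorem}
\label{reductiontheorem}
Suppose that $A$ is a complete subalgebra of $B$, both are in $M$, and $c\in A$ is $\Phi$-master for $M$ in $A$.
\begin{enumerate}
\item If $Y\in M$ is a subset of $B$ and $c\land\sum Y\neq 0$, then $c$ is compatible with an element of $Y\cap M$.
\item Let $D\in M$ be a subset of $B$ which is dense below its sum $z$, and let $c\land z\neq 0$. Suppose that $y\in B$ is compatible with every $p\in D\cap M$ which is compatible with $c$. Then $y$ satisfies {\rm(M1)} and {\rm(M2)} for $M$ in $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi\colon B\to A$ be the projection. For (1), put $e=\sum\pi''Y$ and apply (M1) to $c\land e\neq 0$ and the set $\pi''Y\cup\{1-e\}$. This shows that $c$ is compatible with an element of $M\cap\pi''Y$. By elementarity that element is $\pi(p)$ for some $p\in Y\cap M$, and $c$ is compatible with $p$.

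For (2), let $X\in M$ be a subset of $B$. The elements of $D$ which lie below some member of $X$ form a set in $M$ with sum $z\land\sum X$. Applying (1) to this set, and then the assumption on $y$, we get
\begin{equation}
\tag{$\dagger$}
\text{if }c\land z\land\textstyle\sum X\neq 0,\text{ then }y\text{ is compatible with an element of }X\cap M.
\end{equation}
This gives (M1). Now let $F_0\in M$ witness (M2) for $c\land\pi(z)$ in $A$, and let $F\in M$ be the upward closure in $B$ of the set
$$\{a\land z\colon a\in F_0\text{ and }a\leq\pi(z)\}.$$
The map $a\mapsto a\land z$ is an isomorphism of $A\restriction\pi(z)$ onto a complete subalgebra of $B\restriction z$. So $F$ is a $\Phi$-set, by the clauses of restriction, subalgebras, restriction again, and closure up. Suppose that $x\in B\cap M$ is above $y$. By $(\dagger)$ for $X=\{1-x\}$, $c$ is incompatible with $z-x$. Therefore $a=\pi(z)-\pi(z-x)$ is an element of $M$ above $c\land\pi(z)$, and so $a\in F_0$. As $a\land z\leq x$, we conclude that $x\in F$.
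\end{proof}

\section{Iteration theorems}

We first describe the limit. Let $\gg$ be a limit ordinal and $\langle B_\ga\colon\ga<\gg\rangle$ a sequence of complete Boolean algebras, each a complete subalgebra of the later ones. Write $m_\ga(N)$ for $m(B_\ga,N)$, and for a finite set $s$ write $m_\ga[s]=\prod_{N\in s}m_\ga(N)$. For $\ga\leq\gb$, consider the following extension property of a countable set $N$.
\begin{quote}
$E(N,\ga,\gb)$:\quad if $b\in B_\ga$ is below $m_\ga(N)$, $x\in B_\gb\cap N$, and $b\land x\neq 0$, then $b\land x\land m_\gb(N)\neq 0$.
\end{quote}
Instead of requiring side conditions to be elementary submodels, we build this property into their definition. Let $T_\gg=H_\lambda$, where $\lambda$ is the least uncountable regular cardinal with $\langle B_\ga\colon\ga<\gg\rangle\in H_\lambda$.

\begin{definition}
A \emph{$\gg$-node} is a countable set $N\subset T_\gg$ such that $N\cap\gg$ is cofinal in $\gg$ and, for all $\ga\leq\gb$ in $N\cap\gg$, the set $N\cap B_\gb$ is a subalgebra of $B_\gb$ and $E(N,\ga,\gb)$ holds. For $\gg$-nodes $N,N'$, write $N\lhd N'$ if
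$$N\cup\{N\}\cup\{m_\ga(N)\colon\ga\in N\cap\gg\}\subset N'.$$
This is a strict partial order. A \emph{chain} is a finite, possibly empty, set of $\gg$-nodes linearly ordered by $\lhd$.
\end{definition}

\begin{definition}
The poset $P_\gg$ consists of the triples $\langle\ga,b,s\rangle$ such that $s$ is a chain, $\ga<\gg$ belongs to every node of $s$, $b\in B_\ga$, and $0\neq b\leq m_\ga[s]$. A condition $\langle\gb,c,t\rangle$ \emph{extends} $\langle\ga,b,s\rangle$ if $\gb\geq\ga$, $c\leq b$ and $t\supset s$.
\end{definition}

\begin{theorem}
\label{limittheorem}
The poset $P_\gg$ has the following properties.
\begin{enumerate}
\item Let $\langle\ga,b,s\rangle\in P_\gg$, $\ga\leq\gb<\gg$ and $x\in B_\gb$. If $\gb$ and $x$ belong to every node of $s$ and $b\land x\neq 0$, then $b\land x\land m_\gb[s]\neq 0$.
\item Every condition has extensions whose first coordinate is arbitrarily large below $\gg$.
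\item The maps $b\mapsto\langle\ga,b,\emptyset\rangle$ induce complete embeddings of the algebras $B_\ga$ into $RO(P_\gg)$, and these embeddings agree with each other.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), list $s$ as $N_0\lhd\dots\lhd N_{k-1}$, and put $x_0=x$ and $x_{i+1}=x_i\land m_\gb(N_i)$. By the definition of $\lhd$, $x_i\in N_l$ whenever $i\leq l<k$. So $E(N_i,\ga,\gb)$ leads from $b\land x_i\neq 0$ to $b\land x_{i+1}\neq 0$, and in the end $b\land x_k\neq 0$.

For (2), let $\langle\ga,b,s\rangle$ be a condition. Cofinally many $\gb<\gg$ belong to all nodes of $s$, since the least node is a subset of the others. For each such $\gb\geq\ga$, (1) with $x=1$ shows that $\langle\gb,b\land m_\gb[s],s\rangle$ is a condition.

The maps in (3) preserve order and incompatibility. Given a maximal antichain $X\subset B_\ga$ and a condition, extend the condition to some $\langle\gb,c,t\rangle$ with $\gb\geq\ga$ and choose $a\in X$ compatible with $c$. The further extension $\langle\gb,c\land a,t\rangle$ extends $\langle\ga,a,\emptyset\rangle$. Thus maximal antichains are preserved. Finally, if $b\in B_\ga$ and $\ga\leq\ga'<\gg$, then by (2) the conditions $\langle\ga,b,\emptyset\rangle$ and $\langle\ga',b,\emptyset\rangle$ are compatible with the same conditions, so they have the same value in $RO(P_\gg)$.
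\end{proof}

We may therefore regard each $B_\ga$ as a complete subalgebra of $RO(P_\gg)$, and then $\langle\ga,b,s\rangle\leq b$. If $\gg$ has uncountable cofinality, there are no $\gg$-nodes, and $RO(P_\gg)$ is the completion of $\bigcup_{\ga<\gg}B_\ga$.

\begin{definition}
The \emph{chain iteration} of $\langle\dot Q_\ga\colon\ga<\eta\rangle$ is the sequence $\langle B_\ga\colon\ga\leq\eta\rangle$ given by $B_0=\{0,1\}$, $B_{\ga+1}=B_\ga*RO(\dot Q_\ga)$, and $B_\gg=RO(P_\gg)$ for limit $\gg$. Here $\dot Q_\ga$ is a $B_\ga$-name for a poset.
\end{definition}

\begin{theorem}
\label{iterationtheorem}
If every iterand of a chain iteration $\langle B_\ga\colon\ga\leq\eta\rangle$ is forced to be $\Phi$-proper, then $B_\eta$ is $\Phi$-proper.
\end{theorem}

\begin{proof}
Fix a model $M$ containing the iteration, including the posets $P_\gg$ and their maps into $B_\gg$. By induction on $\gd\in M\cap(\eta+1)$, we prove that $E(M,\ga,\gd)$ holds for all $\ga\leq\gd$ in $M$. Since $m_0(M)=1$ by nontriviality, the theorem then follows from $E(M,0,\eta)$ and $(\star)$. The case $\ga=\gd$ is trivial. So let $\ga\in M\cap\gd$, let $b\in B_\ga$ be below $m_\ga(M)$, and let $x\in B_\gd\cap M$ be compatible with $b$. We need a $\Phi$-master condition for $M$ in $B_\gd$ below $b\land x$.

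Suppose first that $\gd=\gb+1$, and write $x=\langle x_0,\dot x_1\rangle$ with $x_0,\dot x_1\in M$. By the induction hypothesis, $c=b\land x_0\land m_\gb(M)$ is nonzero. Since $\dot Q_\gb$ is forced to be $\Phi$-proper, there is a name $\dot q$ which $c$ forces to be a $\Phi$-master condition for $M[\dot K]$ below $\dot x_1$. By Theorem~\ref{twosteptheorem}, $\langle c,\dot q\rangle$ is as required.

Now suppose that $\gd$ is a limit. Put $\gg=\sup(M\cap\gd)$ and $\bar M=M\cap T_\gg$. For each $\gb<\gg$, the sets $M$ and $\bar M$ have the same trace on $B_\gb\cup\power(B_\gb)$, so $m_\gb(\bar M)=m_\gb(M)$. By the induction hypothesis, $\bar M$ is a $\gg$-node. We need two more observations.
\begin{enumerate}
\item[(a)] If a $\gg$-node $N$ belongs to $M$, then $\gg=\gd$ and $N\lhd\bar M$.
\item[(b)] Each $p\in P_\gd\cap M$ is also a condition of $P_\gg$, and both readings give the same element of $B_\gg\subset B_\gd$.
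\end{enumerate}
If $\gd$ has countable cofinality, then $\gg=\gd$ and (b) is trivial. For (a), note that $N$, its elements, and the values $m_\gb(N)$ for $\gb\in N\cap\gg$ all belong to both $M$ and $T_\gg$. If $\gd$ has uncountable cofinality, then every countable $N\in M$ satisfies $\sup(N\cap\gd)\in M\cap\gd$, so $N$ is not cofinal in $\gg$ and (a) is vacuous. In this case the condition in (b) is $\langle\gb,c,\emptyset\rangle$ for some $\gb<\gg$, and its value is $c$ on either reading.

\begin{claim}
\label{masterclaim}
Every $r\in P_\gg$ whose chain contains $\bar M$ is $\Phi$-master for $M$ in $B_\gd$.
\end{claim}

\begin{proof}
Let $y\in B_\gd$ be nonzero and below $r$. Extending $r$, we may arrange that $r$ is below the projection of $y$ to $B_\gg$. Then every element of $B_\gg$ compatible with $r$ is compatible with $y$. Write $r=\langle\gb,c,t\rangle$, so that $\gb\in M$ and $c\leq m_\gb(M)$. Split $t$ into $t_0=\{N\in t\colon N\lhd\bar M\}$ and $t_1=t\setminus t_0$. Then $t_0\in M$, and by (a) it is a chain of $\gd$-nodes. Let
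$$D=\{\langle\gb',c',t'\rangle\in P_\gd\colon\gb'\geq\gb\text{ and }t'\supset t_0\}.$$
This set belongs to $M$. It is open in $P_\gd$, hence dense below its sum. That sum is compatible with $c$, because $\langle\gb,c,t_0\rangle\in D$. By Theorem~\ref{reductiontheorem}(2) for $B_\gb\subset B_\gd$, it is enough to show that every $p=\langle\gb',c',t'\rangle\in D\cap M$ compatible with $c$ is compatible with $y$.

As $p\leq c'$, we have $c\land c'\neq 0$. Both $\gb'$ and $c'$ belong to $\bar M$, and so to every node of $t_1$. Theorem~\ref{limittheorem}(1), applied to $\langle\gb,c,t_1\rangle\in P_\gg$, gives
$$d=c\land c'\land m_{\gb'}[t_1]\neq 0.$$
By (b), $p\in P_\gg$, and by (a), all nodes of $t'$ precede $\bar M$, the least node of $t_1$. So $\langle\gb',d,t'\cup t_1\rangle$ is a condition of $P_\gg$, and it extends both $p$ and $r$. Thus $p\in B_\gg$ is compatible with $r$, and therefore with $y$.
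\end{proof}

Return to $b$ and $x$. The conditions of $P_\gd$ below $x$ with first coordinate at least $\ga$ form a set in $M$, whose sum is $x$ by Theorem~\ref{limittheorem}(2). By Theorem~\ref{reductiontheorem}(1), one of them, $p=\langle\gb,c,t\rangle$, is in $M$ and compatible with $b$. Then $b\land c\neq 0$, so $E(M,\ga,\gb)$ gives $d=b\land c\land m_\gb(M)\neq 0$. By (a) and (b), $\langle\gb,d,t\cup\{\bar M\}\rangle$ is a condition of $P_\gg$ extending $p$. It lies below $b\land x$, and it is $\Phi$-master for $M$ by Claim~\ref{masterclaim}.
\end{proof}

Without nodes, the same argument gives the finite support iteration theorem of \cite{cz}, which we do not need below. A poset $P$ is \emph{$\Phi$-c.c.} if all its conditions satisfy (M2) for every $M$ containing $P$. So $P$ is both c.c.c.\ and $\Phi$-c.c.\ exactly when $m(RO(P),M)=1$ for all such $M$, or equivalently for club many of them.

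\begin{theorem}[{\cite[Theorem 6.2(3)]{cz}}]
A finite support iteration of c.c.c.\ $\Phi$-c.c.\ posets is c.c.c.\ and $\Phi$-c.c.
\end{theorem}

\begin{proof}
Let $B_\ga$ be the completions of the stages, and let $M$ contain the iteration. We show that $m_\gd(M)=1$ by induction on $\gd\in M$. Theorem~\ref{twosteptheorem} covers the successor step. Let $\gd$ be a limit, $\gg=\sup(M\cap\gd)$, and $0\neq y\in B_\gd$. As $B_\gg$ is a direct limit, there are $\gb\in M\cap\gd$ and a nonzero $c\in B_\gb$ below the projection of $y$ to $B_\gg$. The dense set $D=\bigcup_{\ga<\gd}B_\ga\setminus\{0\}$ satisfies $D\cap M\subset B_\gg$, so Theorem~\ref{reductiontheorem}(2) applies to $c$, $D$ and $y$.
\end{proof}

\section{The forcing axiom}

What remains is Baumgartner's argument for the consistency of PFA, as in \cite[Chapter 31]{jech}. It uses the following theorem of Laver \cite{laver}. If $\kappa$ is supercompact, then there is $f\colon\kappa\to V_\kappa$ such that, for every cardinal $\mu\geq\kappa$ and every $x\in H_{\mu^+}$, some elementary embedding $j\colon V\to W$ with critical point $\kappa$ satisfies $j(\kappa)>\mu$, $W^\mu\subset W$ and $j(f)(\kappa)=x$.

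\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Fix such $\kappa$ and $f$. Form the chain iteration $\langle B_\ga\colon\ga\leq\kappa\rangle$ in which $\dot Q_\ga=f(\ga)$ if this is a $B_\ga$-name for a $\Phi$-proper poset, and $\dot Q_\ga$ is trivial otherwise. Since $\kappa$ is inaccessible, we may take $B_\ga\in V_\kappa$ for $\ga<\kappa$, and $R=\bigcup_{\ga<\kappa}B_\ga\setminus\{0\}$ is dense in $B_\kappa$. By Theorem~\ref{iterationtheorem}, $B_\kappa$ is $\Phi$-proper; in particular it preserves $\gw_1$.

Let $K\subset B_\kappa$ be generic. In $V[K]$, let $Q$ be a $\Phi$-proper poset with open dense subsets $\langle D_\xi\colon\xi<\gw_1\rangle$. Choose an $R$-name $\dot Q$ for $Q$ which every condition forces to be $\Phi$-proper. Take a large $\mu$ and an embedding $j\colon V\to W$ as above with $j(f)(\kappa)=\dot Q$.

The embedding fixes $G$ and the algebras $B_\ga$ for $\ga<\kappa$. As $\kappa$ has uncountable cofinality in $W$, stage $\kappa$ of the image iteration is the completion of $R$, that is, $B_\kappa$. The extensions of $V$ and $W$ by any generic filter on $B_\kappa$ have the same $H_{\mu^+}$. By locality and $(\star)$, $\dot Q$ is therefore a name for a $\Phi$-proper poset in $W$ too. Hence stage $\kappa+1$ of the image iteration is $B_\kappa*RO(\dot Q)$.

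In a further extension, let $K'\subset j(B_\kappa)$ be a generic filter extending $K$. Since $j$ is the identity on $R$, it lifts to $j\colon V[K]\to W[K']$. Stage $\kappa+1$ provides a filter $L\subset Q$ in $W[K']$ which is generic over $W[K]$, and so meets every $D_\xi$. The map $j\restriction Q$ is in $W[K']$ because $W^\mu\subset W$. Thus $j''L$ generates, in $W[K']$, a filter on $j(Q)$ meeting every $j(D_\xi)$. As $\gw_1<\kappa$, these are all the terms of $j(\langle D_\xi\colon\xi<\gw_1\rangle)$. By elementarity, $V[K]$ contains a filter on $Q$ meeting every $D_\xi$.
\end{proof}

\end{document}
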